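\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\rmd}{{\rm d}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\fcb}{{\operatorname{fcb}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of rates in the WIP]{A short proof of rates in the weak invariance principle for slowly mixing sequential dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Fleming-V\'azquez and Wang on Wasserstein rates in the weak invariance principle for sequential dynamical systems that satisfy a Functional Correlation Bound with rate $n^{-\gamma}$, $\gamma>1$.
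The main step is a maximal inequality, which we derive from Chebyshev's inequality by repeatedly halving the time interval.
The argument also improves the exponent, removes one of the error terms for $\gamma<2$, and covers the Wasserstein-$r$ metric at the endpoint $r=\gamma+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,m)$ be a probability space and let $T_1,T_2,\dots$ be maps of $M$.
The compositions $\cT^n=T_n\circ\dots\circ T_1$ form a \emph{sequential dynamical system}.
When the maps are chaotic and the observables $v_i:M\to\R$ are regular, the centered partial sums of $v_i\circ\cT^i$, rescaled in space and time, often converge in law to Brownian motion.
This is the \emph{weak invariance principle (WIP)}.

For a single map, rates in the WIP were obtained by Antoniou and Melbourne~\cite{AM} and by Dedecker, Merlev\`ede and Rio~\cite{DMR}, among others.
Liu and Wang~\cite{LW} treated sequential systems under an assumption of spectral gap type.
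For slowly mixing systems, a convenient hypothesis is the Functional Correlation Bound, which goes back to Lepp\"anen~\cite{L17}.
Fleming-V\'azquez used it to prove moment bounds~\cite{F22} and Wasserstein rates~\cite{F25} in the stationary case.
Recently, Fleming-V\'azquez and Wang~\cite{FW} proved Wasserstein rates for sequential systems satisfying this bound with rate $n^{-\gamma}$.
Their rate tends to zero as soon as the standard deviation of the sums grows like $n^\kappa$ with $\kappa>1/(\gamma+1)$, and they showed that this threshold cannot be lowered.

In this note, we give a simpler proof of their theorem, in a slightly stronger form (Theorem~\ref{thm:main}).
The main difficulty is to bound the maximum of the partial sums in terms of their variance, which may be far smaller than the number of terms.
In~\cite{FW} this is done by an induction in which each step splits the sum into many alternating blocks, replaces them by independent copies, applies the inequalities of Rosenthal and Doob, and adds the block variances up again.
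We use the following observation instead.
If the maximum over an interval is appreciably larger than $x$, then either the maximum over one half exceeds $x$, or both halves contribute a fixed fraction of $x$.
The second alternative is an intersection of two nearly independent events, and Chebyshev's inequality for one of them makes it negligible.

The rest of the proof keeps the outline of~\cite{FW,F25}: Bernstein's blocks, chosen by variance as in~\cite{FW}, then Kantorovich--Rubinstein duality, then Sakhanenko's theorem for independent random variables.
Two changes shorten it.
First, the small blocks have a fixed length, as in the stationary case, so that one covariance estimate controls the time change.
Second, our maximal inequality bounds the \emph{excess} of the maximum over its typical size, so a truncation replaces interpolation between Wasserstein metrics.
All errors are then compared with a single explicit quantity, and no optimization is needed.
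We use no result of~\cite{FW,F22,F25} in the proof.

The ingredients of the halving argument have classical precedents.
Bisection, with attention to the smaller of two adjacent increments, appears in Billingsley's maximal inequalities~\cite[Section~12]{Bil}.
Gaining a product of two tail probabilities is the idea of Hoffmann-J{\o}rgensen's inequality~\cite{HJ}.
Adapting the length of a gap to the size of the deviation is familiar from Rio's Fuk--Nagaev inequality~\cite[Theorem~6.2]{Rio}.
Coupling by duality is the principle behind the $\tau$-coefficient of Dedecker and Prieur~\cite{DP}, and decoupling by successive halving is used in~\cite{MPR}.

Section~\ref{sec:main} contains the hypothesis and the main result, and Section~\ref{sec:examples} illustrates the rates.
The maximal inequality is proved in Section~\ref{sec:moments} and the main result in Section~\ref{sec:proof}.

\emph{Notation:} We use $\P$, $\E$ and $\|\cdot\|_p$ for probability, expectation and the $L^p$-norm, both on $(M,m)$ and on auxiliary spaces.
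An \emph{interval} of indices is a finite, possibly empty, set of consecutive nonnegative integers, $|A|$ is the cardinality of $A$, and $x_+=\max\{x,0\}$.
For random elements $X,Y$ of the space $D[0,1]$ of c\`adl\`ag functions, $\cW_r(X,Y)$ is the infimum of $\|\sup_t|X(t)-Y(t)|\|_r$ over all couplings.
Finite-dimensional spaces carry the $\ell^1$ metric.

\section{Setting and main result}\label{sec:main}

\subsection{The Functional Correlation Bound}

Let $M$ be a metric space with a Borel probability measure $m$, let the maps $T_n:M\to M$ be measurable, and put $\cT^0=\mathrm{Id}$.
For $G:M^l\to\R$, let $|G|_\infty=\sup|G|$ and let $\Lip(G;i)$ be the Lipschitz constant of $G$ in its $i$th variable, uniformly in the others.
For $v:M\to\R$, let $\|v\|_{\Lip}=|v|_\infty+\Lip(v)$.

\begin{de}[{\cite[Definition~2.1]{FW}}]\label{de:fcb}
The system satisfies the \emph{Functional Correlation Bound with rate $n^{-\gamma}$} if there is $C_\fcb>0$ such that
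\begin{align*}
&\bigg|\int G(\cT^{n_1}x,\dots,\cT^{n_l}x)\,\rmd m(x)\\
&\qquad-\iint G(\cT^{n_1}x,\dots,\cT^{n_j}x,\cT^{n_{j+1}}x',\dots,\cT^{n_l}x')\,\rmd m(x)\,\rmd m(x')\bigg|\\
&\qquad\qquad\le C_\fcb\,(n_{j+1}-n_j)^{-\gamma}\Big(|G|_\infty+\sum_{i=1}^l\Lip(G;i)\Big)
\end{align*}
whenever $1\le j<l$, $0\le n_1\le\dots\le n_l$ and the right-hand side is finite.
\end{de}

We only need the following special case.
Let $\xi_i=w_i\circ\cT^i$, where $\|w_i\|_{\Lip}\le1$.
Write $\xi_A=(\xi_i)_{i\in A}$, and let $\xi'$ be an independent copy of the sequence $\xi$.

\begin{prop}\label{prop:split}
Assume the Functional Correlation Bound with rate $n^{-\gamma}$.
Let $g>0$ and let $A,A'$ be finite sets of indices with $a'-a\ge g$ for all $a\in A$, $a'\in A'$.
Then every $1$-Lipschitz function $f:[-1,1]^{A\cup A'}\to\R$ satisfies
\[
|\E f(\xi_A,\xi_{A'})-\E f(\xi_A,\xi'_{A'})|\le 2C_\fcb\,|A\cup A'|\,g^{-\gamma}.
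\]
\end{prop}

\begin{proof}
We may assume that $A,A'$ are nonempty and $f(0)=0$.
Apply Definition~\ref{de:fcb} to $G(x)=f\big((w_i(x_i))_{i\in A\cup A'}\big)$, for which $|G|_\infty\le|A\cup A'|$ and $\Lip(G;i)\le1$.
\end{proof}

\subsection{The main result}

Given observables $v_i:M\to\R$, put $\bar v_i=v_i-\E[v_i\circ\cT^i]$ and
\[
S_n=\sum_{i=0}^{n-1}\bar v_i\circ\cT^i,\qquad \Sigma_n=\|S_n\|_2 .
\]
When $\Sigma_n>0$, define for $t\in[0,1]$
\[
N_n(t)=\max\{0\le j\le n:\Sigma_j^2\le t\Sigma_n^2\},\qquad W_n(t)=\Sigma_n^{-1}S_{N_n(t)}.
\]
Let $B$ be a standard Brownian motion on $[0,1]$.

\begin{thm}\label{thm:main}
Assume the Functional Correlation Bound with rate $n^{-\gamma}$, $\gamma>1$, and assume that $\sup_i\|v_i\|_{\Lip}<\infty$.
Let $1\le r\le\gamma+1$ and $\eps>0$, and define $\lambda$ by
\[
\frac1\lambda=\frac{4\gamma^2}{\gamma-1}+r .
\]
There is $C>0$ such that, for all $n$ with $\Sigma_n>0$,
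\[
\cW_r(W_n,B)\le Cn^\eps\Big[\big(n\Sigma_n^{-(1+2\gamma)}\big)^{\lambda}+n^{\frac1{\gamma+1}}\Sigma_n^{-1}\Big].
\]
\end{thm}

The next statement is~\cite[Theorem~2.4]{FW}, except that the bound there contains an additional positive term when $1<\gamma<2$.

\begin{cor}\label{cor:FW}
For $1\le r<\gamma+1$, Theorem~\ref{thm:main} holds with $\lambda$ replaced by
\[
\ell(\gamma,r)=\frac{(\gamma-1)(\gamma+1-r)}{4(\gamma+1)(\gamma^2+\gamma+1)-r(3\gamma^2+5\gamma+4)}.
\]
If $\Sigma_n/n^\kappa\to\infty$ for some $\kappa>1/(\gamma+1)$, then $\cW_r(W_n,B)\to0$, and so $W_n$ converges weakly to $B$.
\end{cor}

\begin{proof}
We have
\[
\frac1{\ell(\gamma,r)}=\frac{4(\gamma^2+\gamma+1)}{\gamma-1}+\frac{r\gamma}{\gamma+1-r}>\frac1\lambda>1+2\gamma .
\]
Let $z=n\Sigma_n^{-(1+2\gamma)}$.
If $z\le1$, then $z^\lambda\le z^{\ell(\gamma,r)}$.
If $z>1$, then $z^\lambda\le z^{1/(1+2\gamma)}\le n^{1/(\gamma+1)}\Sigma_n^{-1}$.
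This proves the first claim.
Under the growth assumption both terms in the brackets decay polynomially, so the second claim follows by taking $\eps$ small.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Sequential intermittent maps}
Let $m$ be Lebesgue measure on $[0,1]$.
Let $T_n(x)=x(1+(2x)^{\alpha_n})$ for $x<\frac12$ and $T_n(x)=2x-1$ for $x\ge\frac12$, where $0<\alpha_n\le\alpha_*<\frac12$.
By~\cite{L17}, Theorem~\ref{thm:main} applies with any $1<\gamma<1/\alpha_*-1$.
If $\Sigma_n^2\ge cn$ for some $c>0$, it gives
\begin{equation}\label{eq:linear}
\cW_r(W_n,B)=O\big(n^{\eps-(\gamma-\frac12)\lambda}\big),
\end{equation}
because $(\gamma-\frac12)\lambda\le\frac12-\frac1{\gamma+1}$.
For $\alpha_*=\frac14$ and $r=1$ we obtain $O(n^{\eps-5/38})$ for every $\eps>0$, compared with $O(n^{\eps-5/54})$ from~\cite{FW}.

\subsection{Further examples}
Since our hypotheses are those of~\cite{FW}, the theorem applies to all the systems in~\cite[Section~3]{FW}, including random intermittent maps and sequential heterochaos baker maps.
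For $r=1$, the exponent in~\eqref{eq:linear} agrees, up to $\eps$, with the one obtained in~\cite{F25} for stationary sums.

\section{Moment estimates}\label{sec:moments}

From now on we assume the hypotheses of Theorem~\ref{thm:main} and put $p=\gamma+1>2$.
Multiplying all the $v_i$ by one positive constant leaves $W_n$ unchanged and changes the asserted bound by at most a constant factor.
We therefore assume that $\|\bar v_i\|_{\Lip}\le1$.
Then $\xi_i=\bar v_i\circ\cT^i$ is centered, $|\xi_i|\le1$, and Proposition~\ref{prop:split} applies.
Constants $C,C_0,C_1$ depend only on $\gamma$, $C_\fcb$, $r$, $\eps$ and, where it occurs, the exponent $q$.

For a finite set $A$ and an interval $I=[a,b)$, write
\[
S_A=\sum_{i\in A}\xi_i,\qquad S_I^*=\max_{a\le j\le b}|S_{[a,j)}| .
\]
The aim of this section is the following refinement of~\cite[Proposition~4.1]{FW}.

\begin{prop}\label{prop:max}
For all $n\ge1$ and all intervals $I$ with $|I|\le n$,
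\[
\big\|\big(S_I^*-n^\eps\|S_I\|_2\big)_+\big\|_p\le Cn^\eps|I|^{1/p}.
\]
\end{prop}

We begin with standard covariance estimates (compare~\cite[Lemma~4.2]{FW}).

\begin{lem}\label{lem:cov}
\textup{(a)} $|\E[\xi_a\xi_b]|\le C|a-b|^{-\gamma}$ for $a\ne b$.
Consequently, $|\E[S_AS_{A'}]|\le C|A|$ for all finite sets $A,A'$.

\textup{(b)} If $I$ is an interval and $A$ is a finite set disjoint from $I$, then $|\E[S_IS_A]|\le C|I|^{2/p}$.
\end{lem}

\begin{proof}
For (a), take $f(x,y)=xy$ in Proposition~\ref{prop:split} and use $\gamma>1$.
For (b), the number of pairs $a\in I$, $b\notin I$ with $|a-b|=j$ is at most $2\min\{j,|I|\}\le2j^{1-2/p}|I|^{2/p}$.
The series $\sum_jj^{1-2/p-\gamma}$ converges, since $\gamma+2/p-2=(p-1)(p-2)/p>0$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:tail}
Let $q>p$ and $s>0$.
Let $I$ be an interval such that $\|S_J\|_2\le s$ for all intervals $J\subset I$.
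Then, for all $x>0$,
\[
\P(S_I^*>x)\le C|I|^{1+\eps}\psi(x),\qquad\text{where }\psi(x)=(s/x)^q+x^{-p}.
\]
\end{lem}

\begin{proof}
Let $J\subset I$ be an interval, split into a left part $A$ and a right part $A'$.
We first show that
\begin{equation}\label{eq:both}
\P(|S_A|>3x,\ S_{A'}^*>3x)\le(s/x)^2\,\P(S_{A'}^*>x)+C|J|x^{-p}.
\end{equation}
Obtain $A_0$ from $A$ by deleting its last $\lfloor x\rfloor$ points, or all of them if there are fewer.
Then $|S_A-S_{A_0}|\le x$, and $A_0$ is at distance more than $x$ from $A'$.
Let $\phi(t)=\min\{(t/x-1)_+,1\}$, so that $1_{\{t\ge2x\}}\le\phi(t)\le1_{\{t>x\}}$.
The product $\phi(|S_{A_0}|)\phi(S_{A'}^*)$ equals $1$ on the event in~\eqref{eq:both}, and it is a $(1/x)$-Lipschitz function of $(\xi_{A_0},\xi_{A'})$.
By Proposition~\ref{prop:split}, its expectation is at most
\[
\P(|S_{A_0}|>x)\,\P(S_{A'}^*>x)+C|J|x^{-\gamma-1}.
\]
Chebyshev's inequality for $S_{A_0}$ gives~\eqref{eq:both}.

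Now fix $\theta\in(0,1)$ so small that $(1+3\theta)^q(2+\theta)\le2^{1+\eps}$.
Let $F_h$ be the supremum of $\P(S_J^*>x)/\psi(x)$ over $x>0$ and intervals $J\subset I$ with $|J|\le2^h$.
Since $|\xi_i|\le1$, we have $F_0\le1$.

Given $J\subset I$ with $|J|\le2^{h+1}$, split it so that $|A|,|A'|\le2^h$.
Note that $|S_A|\le S_A^*$ and $S_J^*\le\max\{S_A^*,|S_A|+S_{A'}^*\}$.
Hence, if $S_J^*>(1+3\theta)x$, then either one of $S_A^*,S_{A'}^*$ exceeds $x$, or both $|S_A|$ and $S_{A'}^*$ exceed $3\theta x$.
Using~\eqref{eq:both} at level $\theta x$ and $\psi(\theta x)\le\theta^{-q}\psi(x)$, we obtain
\[
\P\big(S_J^*>(1+3\theta)x\big)\le\Big[\big(2+\theta^{-q-2}(s/x)^2\big)F_h+C2^h\Big]\psi(x).
\]
If $\theta^{-q-2}(s/x)^2\le\theta$, the bracket is at most $(2+\theta)F_h+C2^h$.
Otherwise $\psi(x)\ge\theta^{q(q+3)/2}$, and the probability is trivially at most $C\psi(x)$.
Since $\psi(x)\le(1+3\theta)^q\psi((1+3\theta)x)$, the two cases together give
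\[
F_{h+1}\le2^{1+\eps}F_h+C2^h .
\]
Thus $F_h\le C2^{(1+\eps)h}$.
For nonempty $I$, take $h=\lceil\log_2|I|\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
We may assume that $I$ is nonempty.
For an interval $J\subset I$, Lemma~\ref{lem:cov}(b) gives
\[
\|S_I\|_2^2\ge\|S_J\|_2^2+2\E[S_JS_{I\setminus J}]\ge\|S_J\|_2^2-C|I|^{2/p}.
\]
So Lemma~\ref{lem:tail} applies with $s=\|S_I\|_2+C_0|I|^{1/p}$ for some $C_0\ge1$.
Put $y=n^\eps s\ge1$.
It suffices to show that $\E(S_I^*-y)_+^p\le Cn^{p\eps}|I|$, and since $S_I^*\le n$ we may assume that $y\le n$.
Taking $q=p+p/\eps$, so that $y^pn^{-\eps q}\le1$, we find
\begin{align*}
\E(S_I^*-y)_+^p&\le\int_y^npx^{p-1}\,\P(S_I^*>x)\,\rmd x\\
&\le C|I|^{1+\eps}\big(y^pn^{-\eps q}+\log n\big)\le Cn^{p\eps}|I|.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $n$, write $\sigma=\Sigma_n\in(0,n]$, and set
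\[
\delta=\max\big\{(n\sigma^{-(1+2\gamma)})^\lambda,\ n^{1/p}\sigma^{-1}\big\},\qquad u=\delta\sigma\ge n^{1/p}\ge1 .
\]
We will couple $(\xi_i)_{i<n}$ with a standard Brownian motion $\beta$ on $[0,\infty)$ in such a way that
\begin{equation}\label{eq:goal}
\cE=\sup_{0\le t\le1}|S_{N_n(t)}-\beta(t\sigma^2)|\quad\text{satisfies}\quad\|\cE\|_r\le Cn^\eps u .
\end{equation}
This proves the theorem, since $t\mapsto\sigma^{-1}\beta(t\sigma^2)$ is a standard Brownian motion.

For any coupling we have the crude bound
\begin{equation}\label{eq:crude}
\cE\le2n^\eps\sigma+R_0,\qquad\|R_0\|_p\le Cn^\eps u,
\end{equation}
where $R_0=(S_{[0,n)}^*-n^\eps\sigma)_++(\sup_{t\le\sigma^2}|\beta(t)|-n^\eps\sigma)_+$.
Indeed, Proposition~\ref{prop:max} bounds the first term of $R_0$, and by Gaussian tails the second has $L^p$-norm at most $C\sigma/n\le C$.
This settles the case $\delta\ge1$.

Assume from now on that $\delta<1$.
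We will use $k$ blocks and gaps of length $g$, where
\[
k=\big\lceil\delta^{-2p/(p-2)}\big\rceil,\qquad g=u^2\delta^{2p/(p-2)}=\sigma^2\delta^{4\gamma/(\gamma-1)}.
\]
Since $1/\delta\le\sigma\le n$, we have $k\le2n^{2p/(p-2)}$.
Moreover,
\begin{equation}\label{eq:param}
k\big(\sigma/\sqrt k\big)^p\le u^p,\qquad kg\le2u^2,\qquad ng^{-\gamma}\le\sigma\delta^r,\qquad ng^{1-\gamma}\le u^2 .
\end{equation}
The first two inequalities are immediate, and the third is a rewriting of $n\sigma^{-(1+2\gamma)}\le\delta^{1/\lambda}$.
The fourth follows from the third if $g\le u$, and from $n\le u^p$ if $g>u$.

\medskip
{\bf Step 1. Reduction to sums over separated blocks.}

Let $n_0=0$ and $n_j=N_n(j/k)$ for $1\le j\le k$, so that $n_0\le\dots\le n_k=n$.
Lemma~\ref{lem:cov}(a) gives $|\Sigma_{i+1}^2-\Sigma_i^2|\le C$, so by the definition of $N_n$,
\begin{equation}\label{eq:clock}
|\Sigma_{n_j}^2-j\sigma^2/k|\le C,\qquad 0\le j\le k.
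\end{equation}
Let $I_j=[n_{j-1},n_j)$.
Obtain $A_j$ from $I_j$ by deleting its last $\lfloor g\rfloor$ points, or all of them if there are fewer, and put $X_j=S_{A_j}$.
Points in different sets $A_j$ are more than $g$ apart.
The set $\Gamma$ of all deleted points has $|\Gamma|\le kg\le2u^2$.

By~\eqref{eq:clock} and Lemma~\ref{lem:cov}(b), every nonempty $I_j$ satisfies
\[
\|S_{I_j}\|_2^2=\Sigma_{n_j}^2-\Sigma_{n_{j-1}}^2-2\E[S_{I_j}S_{[0,n_{j-1})}]\le\sigma^2/k+C|I_j|^{2/p}.
\]
Hence Proposition~\ref{prop:max} and~\eqref{eq:param} give
\begin{equation}\label{eq:blocks}
\sum_{j=1}^k\|S_{I_j}^*\|_p^p\le Cn^{p\eps}\Big(k\big(\sigma/\sqrt k\big)^p+n\Big)\le C(n^\eps u)^p .
\end{equation}
It follows that
\[
R_1=\max_{1\le j\le k}S_{I_j}^*\qquad\text{and}\qquad R_2=\max_{0\le i\le n}|S_{\Gamma\cap[0,i)}|
\]
have $L^p$-norm at most $Cn^\eps u$.
For $R_1$ this is~\eqref{eq:blocks}.
For $R_2$, apply Proposition~\ref{prop:max} on $[0,n)$ to the observables $1_\Gamma(i)\bar v_i$, noting that $\|S_\Gamma\|_2^2\le C|\Gamma|\le Cu^2$ by Lemma~\ref{lem:cov}(a).

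\medskip
{\bf Step 2. Coupling with independent random variables.}

\begin{lem}\label{lem:indep}
One can couple $(X_j)_{j\le k}$ with independent random variables $(\widehat X_j)_{j\le k}$, each $\widehat X_j$ having the law of $X_j$, so that $\Delta=\sum_j|X_j-\widehat X_j|$ satisfies $\E\Delta\le Cn^\eps\sigma\delta^r$.
\end{lem}

\begin{proof}
In this proof, $\cW_1$ is the Wasserstein-$1$ distance for the $\ell^1$ metric.
By Kantorovich--Rubinstein duality~\cite[Chapter~5]{V}, it equals the largest difference between the integrals of a $1$-Lipschitz function.

For an interval $K\subset\{1,\dots,k\}$, let $\mu_K$ be the law of $(X_j)_{j\in K}$.
A $1$-Lipschitz function of these $X_j$ is a $1$-Lipschitz function of the $\xi_i$, $i\in\bigcup_{j\in K}A_j$.
So if $K$ is split into two intervals $K',K''$, Proposition~\ref{prop:split} gives
\[
\cW_1(\mu_K,\mu_{K'}\otimes\mu_{K''})\le Cg^{-\gamma}\sum_{j\in K}|A_j| .
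\]
Start from $\mu_{\{1,\dots,k\}}$, and in each round halve every factor that has more than one index.
Taking products of couplings shows that $\cW_1$ is subadditive under products of measures, so each round moves the law by at most $Cng^{-\gamma}\le C\sigma\delta^r$.
After $\lceil\log_2k\rceil\le Cn^\eps$ rounds, we reach the product of the marginals.
\end{proof}

{\bf Step 3. Coupling with Brownian motion.}

As in~\cite{FW}, we use the following classical theorem.

\begin{prop}[Sakhanenko~\cite{S85}]\label{prop:sakh}
For each $p>2$ there is a constant $C_p$ with the following property.
Any independent centered random variables $\widehat X_1,\dots,\widehat X_k\in L^p$ can be coupled with independent centered Gaussian random variables $Z_1,\dots,Z_k$ so that $\E Z_j^2=\E\widehat X_j^2$ and
\[
\E\max_{j\le k}\Big|\sum_{i\le j}(\widehat X_i-Z_i)\Big|^p\le C_p\sum_{j=1}^k\E|\widehat X_j|^p .
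\]
\end{prop}

Let $\tau_j=\sum_{i\le j}\E X_i^2$ for $0\le j\le k$.
The partial sums of the $Z_i$ have the joint law of $(\beta(\tau_j))_j$.
By the gluing lemma~\cite[Chapter~1]{V}, we can therefore realize $(\xi_i)_{i<n}$, $(\widehat X_j)_{j\le k}$ and $\beta$ on one space so that Lemma~\ref{lem:indep} holds and
\[
R_3=\max_{0\le j\le k}\Big|\sum_{i\le j}\widehat X_i-\beta(\tau_j)\Big|\quad\text{satisfies}\quad\|R_3\|_p\le Cn^\eps u .
\]
Here we used $|X_j|\le S_{I_j}^*$ and~\eqref{eq:blocks}.

It remains to compare the two time scales.
The difference $\Sigma_{n_j}^2-\tau_j$ is the sum of $\E[\xi_a\xi_b]$ over those pairs $a,b<n_j$ that do not lie in a common $A_i$.
Such a pair either has a member in $\Gamma$ or satisfies $|a-b|>g$.
By Lemma~\ref{lem:cov}(a) and~\eqref{eq:param},
\[
|\Sigma_{n_j}^2-\tau_j|\le C\big(|\Gamma|+ng^{1-\gamma}\big)\le Cu^2 .
\]
Together with~\eqref{eq:clock} and $\sigma^2/k\le u^2$, this gives $|t\sigma^2-\tau_j|\le C_1u^2$ whenever $j/k\le t\le(j+1)/k$.
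Hence
\[
R_4=\max_{0\le j<k}\ \sup_{j/k\le t\le(j+1)/k}|\beta(\tau_j)-\beta(t\sigma^2)|
\]
is at most the largest of $k$ oscillations of $\beta$, each over a deterministic time interval of length at most $2C_1u^2$.
By Brownian scaling, $\|R_4\|_q\le Ck^{1/q}u$ for every $q\ge p$.
Taking $q$ large gives $\|R_4\|_p\le Cn^\eps u$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $t\in[0,1]$, choose $0\le j<k$ with $j/k\le t\le(j+1)/k$.
Then $n_j\le N_n(t)\le n_{j+1}$ and
\begin{align*}
S_{N_n(t)}-\beta(t\sigma^2)={}&S_{[n_j,N_n(t))}+S_{\Gamma\cap[0,n_j)}+\sum_{i\le j}(X_i-\widehat X_i)\\
&+\Big(\sum_{i\le j}\widehat X_i-\beta(\tau_j)\Big)+\big(\beta(\tau_j)-\beta(t\sigma^2)\big).
\end{align*}
Thus $\cE\le\Delta+R_1+R_2+R_3+R_4$.
Combining this with~\eqref{eq:crude}, we get
\[
\cE\le\min\{\Delta,2n^\eps\sigma\}+R_0+R_1+R_2+R_3+R_4 .
\]
Since $r\le p$, each $R_i$ has $L^r$-norm at most $Cn^\eps u$.
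Finally, by Lemma~\ref{lem:indep},
\[
\E\big[\min\{\Delta,2n^\eps\sigma\}^r\big]\le(2n^\eps\sigma)^{r-1}\,\E\Delta\le C(n^\eps\sigma\delta)^r=C(n^\eps u)^r .
\]
This proves~\eqref{eq:goal}.
\end{proof}

\end{document}
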